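# The value of replication in deconvolution: minimax rates for arbitrary designs and optimal use of a measurement budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ draws from an unknown density is measured several times, with independent errors whose law is also unknown. Theory for bounded numbers of replicates suggests that accuracy depends only on the total number, $M$, of measurements. We determine the minimax rate for arbitrary numbers of replicates. For ordinary smooth errors, not necessarily symmetric, a subject measured $N$ times is worth $N^{3/2}$ single measurements, until a Gaussian regime takes over. Ignorance of the error law does not affect the rate if the target is at least as smooth as the error. We then find the best rate attainable with $M$ measurements by any design, including sequential ones. It is governed by the Hellinger distance between the error density and its translates, rather than by the decay of the characteristic function. For a target of smoothness $s$ it is $M^{-2s/(2s+3)}$ whenever the errors have finite variance and finite Fisher information. A single procedure, told nothing about the errors, attains the optimal rate for each error law in a class that contains all centered log-concave densities. The results extend to errors-in-variables regression.

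## 1. Introduction

Deconvolution is difficult for two reasons. The error distribution is seldom known, and even when it is known the rates of convergence are slow. Repeated measurement is the usual remedy for the first difficulty. Delaigle, Hall and Meister (2008), henceforth DHM, showed that for symmetric errors and a sufficiently smooth target it is a complete remedy: a kernel estimator that pools the replicates performs as if the error law were known.

DHM also found that their estimator depends, to first order, only on the total number $M$ of measurements. They concluded that heavy replication is rarely worthwhile, and left aside designs with unbounded numbers of replicates. Two basic questions therefore remain. How much information does a given pattern of replication carry? And how should $M$ measurements be allocated? We answer both, and find that replication is also a remedy for the second difficulty.

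Let the target have Sobolev smoothness $s$, let the characteristic function of the error decay like $|t|^{-\alpha}$ with $\alpha>3/2$, and let subject $j$ be measured $N_j$ times. Our first result is that the minimax mean integrated squared error is of order $T_*^{-2s}$, where

$$\sum_{j=1}^n\Big\{\exp(-T_*^2/N_j)+\min\big(1,\,N_j^{3/2}\,T_*^{-2\alpha}\big)\Big\}=T_*^{2s+1}.$$

There is no restriction on how large or how unequal the $N_j$ may be. The rate is attained without knowledge or symmetry of the error law if each $N_j\ge3$ and $s\ge\alpha$. The exponent $3/2$ shows that pooling discards information.

Our second result concerns the design. Let $H(x)$ be the squared Hellinger distance between the error density and its translate by $x$. Under a mild condition on $H$, the smallest risk achievable with $M$ measurements is of order $T_M^{-2s}$, where

$$M\,H(1/T_M)=T_M^{2s+1}.$$

The lower bound allows the experimenter to know the error law and to sample sequentially. The upper bound is attained by a two-stage procedure that knows only $s$ and $M$. Normal and Laplace errors give the same optimal rate, so the distinction between ordinary smooth and supersmooth errors disappears.

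Section 2 constructs the estimators, Section 3 states their properties, and Section 4 gives examples. Proofs are in Section 5.

Most related work concerns a fixed number of replicates and builds on Kotlarski (1967). See Li and Vuong (1998), Comte and Kappus (2015), Kurisu and Otsu (2022), Capitao-Miniconi, Gassiat and Lehéricy (2024) and Chen and Zhang (2025). The closest treatment of arbitrary $N_j$ is by Delaigle and Meister (2008). For known normal errors the subject means are sufficient, and their theory of heteroscedastic deconvolution gives optimal rates, which can be algebraic. Our weighting of subjects follows theirs. They point out that averaging can worsen the rate for ordinary smooth errors, which is the case we resolve. Lee and Kennedy (2026) study minimax estimation of a smooth binomial mixing density with a growing number of trials, and find an analogue of our Gaussian regime.

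Estimators based on the means of many replicates are also studied in panel data (Jochmans and Weidner, 2018) and in nested simulation. There, Steckley et al. (2016) obtained upper bounds with the exponent $2s/(2s+3)$ for $s=2$ and $4$. Lower bounds for sequential sampling from a population were given by Lee and Valiant (2019) for mixtures of coins, and by Wang et al. (2022) for scalar functionals under normal noise. The role of $H$ in estimating a single location goes back to Le Cam (1973) and Ibragimov and Has'minskii (1981). For recent developments see Compton and Valiant (2025) and Wang and Gao (2026).

## 2. Models and methodology

### 2.1. Density deconvolution

The data are

$$W_{jk}=X_j+U_{jk},\qquad 1\le k\le N_j,\quad 1\le j\le n, \tag{2.1}$$

where all the $X_j$ and $U_{jk}$ are independent. The $X_j$ have density $f$ and characteristic function $\psi$. The $U_{jk}$ have density $g$ and characteristic function $\phi$. Put $M=\sum_jN_j$.

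Fix $s>1/2$, $\alpha>3/2$ and $B>1$. Let $\mathcal F$ be the class of densities $f$ with

$$\int(1+t^2)^s|\psi(t)|^2\,dt\le B, \tag{2.2}$$

and let $\mathcal G$ be the class of densities $g$ with

$$EU=0,\qquad EU^2\le B,\qquad B^{-1}(1+|t|)^{-\alpha}\le|\phi(t)|\le B(1+|t|)^{-\alpha}. \tag{2.3}$$

Define $I(N,T)=e^{-T^2/N}+\min(1,N^{3/2}T^{-2\alpha})$, and let $T_*\ge1$ be the unique solution of

$$\sum_{j=1}^n I(N_j,T_*)=T_*^{2s+1}. \tag{2.4}$$

Subject $j$ receives the weight $w_j=I(N_j,T_*)$. The lightly replicated subjects form the set

$$J=\{j:\ N_j<T_*^2\ \text{ and }\ e^{-T_*^2/N_j}<N_j^{3/2}T_*^{-2\alpha}\}.$$

Assume that each $N_j\ge3$, and put $m_j=\max(1,\lfloor N_j/5\rfloor)$. From subject $j$ take five disjoint groups of $m_j$ measurements. Groups 1–3 are used to estimate the error law, and only through their differences. Groups 4 and 5 are used to estimate $f$.

Subjects with $N_j\in\{3,4\}$ are paired. One member supplies groups 1–3, and the other supplies groups 4 and 5 and the label $j$. An unpaired subject is dropped. In the construction and analysis of the estimator, sums run over the remaining labels. Put $S=\sum_jw_j$ and $S_J=\sum_{j\in J}w_j$.

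*The error law at low frequencies.* Let $t_0=B^{-1/2}$. For $|t|\le t_0$ we have $|\phi(t)-1|\le Bt^2/2\le1/2$. Hence $\Lambda=\log\phi$ is defined there, and $-Bt^2\le\operatorname{Re}\Lambda(t)\le0$. Three measurements of one subject satisfy the following identity of Kotlarski type (compare Evdokimov and White, 2012):

$$\Lambda'(t)=\frac{E\{i(W_1-W_3)e^{it(W_1-W_2)}\}}{E\,e^{it(W_1-W_2)}}. \tag{2.5}$$

Groups 1–3 provide $\sum_jm_j$ disjoint triples. Replace the expectations in (2.5) by averages over these triples, and replace the denominator by the larger of its real part and $1/4$. Integrate from $0$ to $t$, and project the real part onto $[-Bt^2,0]$. Call the result $\hat\Lambda(t)$. The mean of $m_j$ errors has characteristic function $\chi_j(u)=\phi(u/m_j)^{m_j}$, which we estimate by $\hat\chi_j(u)=\exp\{m_j\hat\Lambda(u/m_j)\}$.

*The error law at high frequencies.* This step is needed only if $J$ is nonempty. Let $W_j^0$ be one member of group 3. Let $A_j(t)$ and $A_j'(t)$ be the averages of $\exp\{it(W_{jk}-W_j^0)\}$ over groups 1 and 2, respectively. Then

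$$\hat\Gamma(t,t')=S_J^{-1}\sum_{j\in J}w_jA_j(t)\overline{A_j'(t')}\quad\text{has mean}\quad\Gamma(t,t')=\phi(t)\,\overline{\phi(t')}\;\overline{\phi(t-t')}.$$

We recover the phase of $\phi$ recursively, as in bispectral analysis (Lii and Rosenblatt, 1982). For $t\ge t_0$ put $L=\lceil t/t_0\rceil$ and $\delta=t/L$. Writing $\operatorname{sgn}z=z/|z|$ and $\operatorname{sgn}0=1$, define

$$\hat\phi(t)=\max\{\operatorname{Re}\hat\Gamma(t,t),\,B^{-2}(1+t)^{-2\alpha}\}^{1/2}\;e^{iL\operatorname{Im}\hat\Lambda(\delta)}\prod_{l=1}^L\operatorname{sgn}\hat\Gamma(l\delta,(l-1)\delta). \tag{2.6}$$

With $\Gamma$ and $\Lambda$ in place of their estimators, the product telescopes and the right side equals $\phi(t)$.

*The estimator.* Let $\bar W_j$ be the mean of group 5, and let $Z_j(t)$ be the average of $\exp\{it(W_{jk}-\bar W_j)\}$ over group 4. Put $b_j=t_0m_j^{1/2}$ and $T=t_0T_*/6$. For $0\le u\le T$ define

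$$R_j(u)=\begin{cases}e^{iu\bar W_j}/\hat\chi_j(u),& j\notin J\ \text{ or }\ u\le b_j,\\[6pt] \displaystyle\frac{e^{iu\bar W_j}}{b_j}\int_u^{u+b_j}\frac{Z_j(t)}{\hat\phi(t)\,\hat\chi_j(u-t)}\,dt,&\text{otherwise.}\end{cases} \tag{2.7}$$

Set $\hat\psi(u)=S^{-1}\sum_jw_jR_j(u)$ and $\hat\psi(-u)=\overline{\hat\psi(u)}$, and let $\hat\psi$ vanish outside $[-T,T]$. The estimator $\hat f$ is the inverse Fourier transform of $\hat\psi$.

The second line of (2.7) is the source of the exponent $3/2$. Pooling uses only the frequency $t=u$, and gives variance of order $u^{2\alpha}/N_j$. But $\bar W_j$ locates $X_j$ to within $N_j^{-1/2}$, so every frequency within $N_j^{1/2}$ of $u$ is informative about $\psi(u)$. Averaging over that band divides the variance by a further $N_j^{1/2}$.

### 2.2. Choosing the design

Now suppose that only $M$ is fixed. A *sequential design* makes at most $M$ measurements. Before each one it selects a subject, new or previously measured, by a possibly randomized rule based on the data so far. Condition (2.3) is not assumed here.

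We use a randomized form of Pitman's (1939) location estimator. Given a density $\tilde g$ and $w\in\mathbb R^p$, draw $\tilde U$ from the conditional law of the first of $p$ independent $\tilde g$-variables, given that their differences equal those of $w$. If those differences have zero density, draw $\tilde U$ from $\tilde g$. Put $\Theta[\tilde g](w)=w_1-\tilde U$. Adding $x$ to every coordinate of $w$ adds $x$ to $\Theta$.

Let $Q=\lfloor M/5\rfloor$ and $\ell=\lceil\log M\rceil$. Measure one subject, labeled 0, a total of $4Q$ times, and split the results into four samples of size $Q$. Then proceed as follows.

1. Divide sample 1 into $\ell^2$ parts of size $\lfloor Q/\ell^2\rfloor$. For each power of two $T\in[\ell,Q^{1/(2s+1)}]$, put $p_T=\lfloor Q/T^{2s+1}\rfloor$ and $n_T=\lfloor T^{2s+1}\rfloor$. From each part compute the uniform-kernel density estimator $\tilde g$ with window width $1/(\ell T)$. The rule $\Theta[\tilde g]$ on $\mathbb R^{p_T}$ is a *candidate* at level $T$.

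2. Apply each candidate to $n_T$ disjoint blocks of size $p_T$ from sample 2. Accept it if $|\Theta|>1/T$ for at most a proportion $3/20$ of the blocks. Select an accepted candidate of highest level, $\hat T$ say. If there is none, estimate $f$ by zero.

3. Apply the selected rule to $n_{\hat T}$ disjoint blocks from sample 3. Let $\hat\chi$ be the empirical characteristic function of the results, with its real part truncated below at $1/5$. Let $\bar W_0$ be the mean of sample 4.

4. Measure $n_{\hat T}$ new subjects $p_{\hat T}$ times each, and let $\Theta_j$ be the value of the selected rule for subject $j$.

The estimator $\check f$ is the inverse Fourier transform of

$$\check\psi(u)=\frac{1(|u|\le\hat T)}{n_{\hat T}\,\hat\chi(u)}\sum_{j=1}^{n_{\hat T}}\exp\{iu(\Theta_j+\bar W_0)\}. \tag{2.8}$$

At most $5Q\le M$ measurements are used.

### 2.3. Errors-in-variables regression

Suppose that each subject also has a response $Y_j$. The pairs $(X_j,Y_j)$ are independent and identically distributed, and independent of the errors. We wish to estimate $\mu(x)=E(Y\mid X=x)$.

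Multiplying the $j$th summand of $\hat\psi$ or $\check\psi$ by $Y_j$ gives an estimator $\hat a$ of $a=\mu f$. We take $\hat\mu$ to be the projection onto $[-1,1]$ of $\hat a/\max(\hat f,B^{-1})$, with $\check f$ replacing $\hat f$ in the sequential case.

## 3. Theoretical properties

### 3.1. Density deconvolution

Write $\|\cdot\|$ for the norm of $L_2(\mathbb R)$. For unknown errors we assume that

$$N_j\ge T_*^{4(\alpha-s)}\quad\text{for each }j\in J. \tag{3.1}$$

This holds for every design if $s\ge\alpha$. It also holds for every $s$ if $J$ is empty. The smoothness index $\beta$ of DHM corresponds to $s+\frac12$, so their condition $\beta>\alpha+\frac12$ corresponds to $s>\alpha$.

**Theorem 3.1.** *There are constants $C$ and $n_0$, depending only on $s$, $\alpha$ and $B$, with the following property. For each design with $n\ge n_0$ that satisfies $\min_jN_j\ge3$ and (3.1),*

$$\sup_{f\in\mathcal F,\ g\in\mathcal G}E\|\hat f-f\|^2\le C\,T_*^{-2s}.$$

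*If $g\in\mathcal G$ is known, this bound can be attained for every design with $n\ge n_0$, without either restriction.*

### 3.2. Asymptotic optimality

The lower bound holds for a single, known error density. Writing $v^{\rm Ft}$ for the Fourier transform of $v$, we ask that

$$g(u)\cosh u=a_0+v(u),\qquad a_0>0,\quad 0\le v\in L_1,\quad |v^{\rm Ft}(t)|\le\text{const.}\,(1+|t|)^{-\alpha}. \tag{3.2}$$

The standard Laplace density satisfies (3.2) with $\alpha=2$, $a_0=1/4$ and $v(u)=e^{-2|u|}/4$.

For general $\alpha$, take the equal mixture of $1/(\pi\cosh u)$ and the density with characteristic function $\phi_1(t)=(1+t^2/4)^{-\alpha/2}$. Then $v^{\rm Ft}(t)=\{\phi_1(t+i)+\phi_1(t-i)\}/4$, so (3.2) holds. Moreover $\phi(t)=\{\operatorname{sech}(\pi t/2)+\phi_1(t)\}/2$, so this mixture lies in $\mathcal G$ when $B$ is large.

**Theorem 3.2.** *Let $g$ satisfy (3.2), and let $B$ be sufficiently large. There are constants $c>0$ and $n_0$, not depending on the design, such that for all $n\ge n_0$ and all $N_1,\dots,N_n\ge1$,*

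$$\inf_{\tilde f}\ \sup_{f\in\mathcal F}E\|\tilde f-f\|^2\ge c\,T_*^{-2s},$$

*where the infimum is over all estimators, including those that use $g$.*

### 3.3. Balanced designs

**Corollary 3.3.** *Let $s\ge\alpha$, let $B$ be sufficiently large, and let each $N_j=p\ge3$. For large $n$, uniformly in $p$, the minimax risk over $\mathcal F\times\mathcal G$ is of exact order*

$$n^{-2s/(2s+1)}+\min\Big[(np^{3/2})^{-2s/(2s+2\alpha+1)},\ \big\{p\log(e+n/p^{s+1/2})\big\}^{-s}\Big]. \tag{3.3}$$

To see this, let $T_1$ and $T_2$ solve (2.4) with only the first or only the second term of $I$ retained. Then $\max(T_1,T_2)\le T_*\le2\max(T_1,T_2)$. Clearly $T_2$ is the smaller of $n^{1/(2s+1)}$ and $(np^{3/2})^{1/(2s+2\alpha+1)}$. Also $x=T_1^2/p$ solves $x^{s+1/2}e^x=z$, where $z=n/p^{s+1/2}$. Hence $x\asymp\min\{z^{2/(2s+1)},\log(e+z)\}$, and (3.3) follows.

There are thus three regimes.

- For $p$ up to $n^{1/(s+\alpha-1)}$, ignoring logarithms, the effective sample size is $np^{3/2}=Mp^{1/2}$. The rate for the pooled estimator, $M^{-2s/(2s+2\alpha+1)}$, is optimal in this range only if $p$ is bounded.
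- For larger $p$ the subject means suffice, and the rate is $p^{-s}$ up to a logarithmic factor.
- The error-free rate $n^{-2s/(2s+1)}$ is attained if and only if $p$ is at least of order $n^{2/(2s+1)}$.

Since $I(N,T)\le2N/T^2$ for $T\ge1$, every design has $T_*^{2s+3}\le2M$. The choice $p\asymp M^{2/(2s+3)}$ attains this bound up to a constant. We show next that sequential sampling does no better, and find the corresponding rate for general errors.

### 3.4. Optimal use of a budget

For any density $g$, put

$$\rho(x)=\int\{g(u)g(u-x)\}^{1/2}\,du,\qquad H(x)=1-\rho(x).$$

**Theorem 3.4.** *Let $B$ be sufficiently large. There is a constant $c>0$, depending only on $s$, with the following property. If $g$ is any error density and $T\ge2$ satisfies $MH(1/T)\le T^{2s+1}$, then every sequential design and every estimator $\tilde f$ satisfy*

$$\sup_{f\in\mathcal F}E\|\tilde f-f\|^2\ge c\,T^{-2s}.$$

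*Both the design and the estimator may depend on $g$.*

Given $\kappa>0$, let $\mathcal H$ be the class of densities $g$ with $EU=0$, $EU^2\le B$ and

$$H(x)\le B\,(x/y)^\kappa H(y)\qquad\text{for }0<x\le y\le1. \tag{3.4}$$

Let $T_M=T_M(g)$ be the largest solution of $MH(1/T)=T^{2s+1}$. We shall see that it exists for large $M$, and is at least of order $M^{1/(2s+3)}$.

**Theorem 3.5.** *There are constants $C$ and $M_0$, depending only on $s$, $\kappa$ and $B$, such that for $M\ge M_0$ and each $g\in\mathcal H$ the procedure of Section 2.2 satisfies*

$$\sup_{f\in\mathcal F}E\|\check f-f\|^2\le C\,T_M(g)^{-2s}.$$

The procedure does not use $g$, $\kappa$ or $B$. By Theorem 3.4 with $T=T_M$, it comes within a constant factor of the best procedure tailored to $g$, for each $g\in\mathcal H$ separately. No relation between the smoothness of $f$ and that of $g$ is needed, and both characteristic functions may vanish.

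### 3.5. Errors-in-variables regression

Let $\mathcal M$ be the class of laws of $(X,Y)$ for which $EY^2\le B$, $|\mu|\le1$, $f\ge B^{-1}$ on $[-\pi,\pi]$, and the Fourier transforms of both $f$ and $\mu f$ satisfy (2.2).

**Theorem 3.6.** *Theorems 3.1, 3.2, 3.4 and 3.5 remain true for estimation of $\mu$, with $\mathcal M$ in place of $\mathcal F$ and with loss $\int_{-\pi}^{\pi}(\hat\mu-\mu)^2$.*

### 3.6. Discussion

The results concern rates rather than constants, and $s$ is treated as known. For a prescribed design we have not determined the rate when $\alpha\le3/2$. Nor have we done so for unknown errors when (3.1) fails or some $N_j<3$. None of these three restrictions applies to Theorems 3.4 and 3.5.

## 4. Examples

All error laws in this section are centered and have finite variance.

If $g$ has finite Fisher information then $H(x)\le\text{const.}\,x^2$. The reverse inequality for $x\le1$ is (5.11) below. Hence (3.4) holds, and the optimal rate is $M^{-2s/(2s+3)}$. This covers normal, Laplace and logistic errors, and Student errors with finite variance.

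More generally, $H(x)\asymp x^\gamma$ on $(0,1]$ gives the rate $M^{-2s/(2s+\gamma+1)}$. Uniform errors have $\gamma=1$. Gamma errors with shape parameter less than 2 have $\gamma$ equal to that parameter (Ibragimov and Has'minskii, 1981).

If $g$ is log-concave then so is $\rho$, by Prékopa's theorem. Therefore $-x^{-1}\log\rho(x)$ is nondecreasing for $x>0$, and (3.4) holds with $\kappa=1$ and some $B$.

The table compares the optimal rates with the classical ones (Fan, 1991).

| Error law | No replication, law known | Optimal design, law unknown | Replicates per subject |
|---|---|---|---|
| Normal | $(\log M)^{-s}$ | $M^{-2s/(2s+3)}$ | $M^{2/(2s+3)}$ |
| Laplace | $M^{-2s/(2s+5)}$ | $M^{-2s/(2s+3)}$ | $M^{2/(2s+3)}$ |
| Gamma, shape $\gamma<2$ | $M^{-2s/(2s+2\gamma+1)}$ | $M^{-2s/(2s+\gamma+1)}$ | $M^{\gamma/(2s+\gamma+1)}$ |

For Laplace errors, $s=2$ and $p=M^\eta$, Corollary 3.3 gives the risk $M^{-r}$, up to logarithms. Here $r=(4+2\eta)/9$ for $\eta\le1/4$, then $r=2\eta$ for $1/4\le\eta\le2/7$, and $r=4(1-\eta)/5$ thereafter. Replication raises the exponent from $4/9$ to a maximum of $4/7$.

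## 5. Technical arguments

The letters $C$ and $c$ denote positive constants that do not depend on the design. We take $n$ or $M$ large throughout.

### 5.1. Proof of Theorem 3.1

*Weights.* Equation (2.4) gives $T_*^{2s+1}\le2n$ and $n\le T_*^{2s+2\alpha+1}$, so $T_*$ is large. Since $I(4,T_*)\le CI(3,T_*)$, pairing leaves $S\ge cT_*^{2s+1}$ and $\sum_jm_j\ge cM$. Also $m_j\ge N_j/9$, $w_j\le2$, and

$$w_j\le2N_j^{3/2}T_*^{-2\alpha}\quad(j\in J),\qquad w_j\le6e^{-T_*^2/N_j}\quad(j\notin J). \tag{5.1}$$

If $j\notin J$ then $N_j\ge T_*^2/(1+2\alpha\log T_*)$.

Put $z_j=b_j$ for $j\in J$, and $z_j=T$ otherwise. Then $z_j\le t_0m_j$, and $\hat\chi_j$ is evaluated only on $[-z_j,z_j]$. Since $2BT^2/m_j\le T_*^2/(2N_j)$ and $Bb_j^2=m_j$, we obtain for every $j$

$$w_j\exp(2Bz_j^2/m_j)\le C\min(1,N_j/z_j^2). \tag{5.2}$$

*Low frequencies.* For $|t|\le t_0$, the numerator in (2.5) is bounded and the denominator is at least $1/4$. Both are estimated with mean squared error at most $C/M$. Hence $E|\hat\Lambda(t)-\Lambda(t)|^2\le Ct^2/M$.

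The projection ensures that $|\hat\chi_j(u)|\ge\exp(-Bu^2/m_j)$, and that

$$|\chi_j(u)/\hat\chi_j(u)-1|\le e^{Bu^2/m_j}\,m_j\,|\hat\Lambda(u/m_j)-\Lambda(u/m_j)|.$$

Therefore, by (5.2),

$$\sum_jw_j\sup_{|u|\le z_j}E|\chi_j(u)/\hat\chi_j(u)-1|^2\le C\sum_jN_j/M\le C. \tag{5.3}$$

*High frequencies.* Fix $t\ge t_0$, so that $t_0/2\le\delta\le t_0$ in (2.6). Let $\xi_l$ be the relative error of $\hat\Gamma$ at $(l\delta,(l-1)\delta)$. It is the weighted average, over $j\in J$, of the independent centered variables

$$\xi_{jl}=\zeta\,(1+a_l)(1+\overline{a_l'})-1.$$

Here $\zeta=e^{-i\delta U_j^0}/\overline{\phi(\delta)}$ has modulus at most 2. The variable $a_l$ is the relative error, at $l\delta$, of the empirical characteristic function of the errors in group 1. The variable $a_l'$ is the same quantity for group 2 at $(l-1)\delta$.

With $q=B^2(1+t)^{2\alpha}/m_j$ we have

$$|E\,a_l\overline{a_k}|\le q\,\{|\phi((l-k)\delta)|+|\phi(l\delta)\phi(k\delta)|\}.$$

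The sum over $k$ is at most $Cq$, because $\alpha>1$. The same holds for the $a_l'$. By independence of the groups, the covariance matrix of the products $a_l\overline{a_l'}$ has absolute row sums at most $Cq^2$. Thus

$$E\Big|\sum_l\xi_{jl}\Big|^2+\sum_lE|\xi_{jl}|^2\le C(L^2+Lq^2),$$

and consequently

$$E\Big|\sum_l\xi_l\Big|^2+\sum_lE|\xi_l|^2\le CV(t),\qquad V(t)=S_J^{-2}\sum_{j\in J}w_j^2\big(t^2+t^{4\alpha+1}m_j^{-2}\big).$$

The squared distance between the product of signs in (2.6) and its population version is at most $C(|\sum_l\xi_l|^2+\sum_l|\xi_l|^2)$. This is trivial if $\sum_l|\xi_l|^2\ge1/4$, and otherwise follows from $|\log(1+\xi_l)-\xi_l|\le|\xi_l|^2$.

The error in $L\hat\Lambda(\delta)$ has second moment at most $Ct^2/M$. The calculation above, with $\zeta=1$, bounds the mean squared relative error of $\hat\Gamma(t,t)$ by $CV(t)$. Finally, the truncation in (2.6) gives

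$$|\phi/\hat\phi|\le B^2,\qquad \big||\phi(t)/\hat\phi(t)|-1\big|\le B^4\,|\hat\Gamma(t,t)/\Gamma(t,t)-1|.$$

Combining these bounds,

$$E|\phi(t)/\hat\phi(t)-1|^2\le C\{V(t)+t^2/M\}. \tag{5.4}$$

*Variance.* Condition on the errors in groups 1–3. These determine $\hat\phi$ and the $\hat\chi_j$, and the $R_j(u)$ are conditionally independent.

In the first case of (2.7), $|R_j(u)|^2\le C/w_j$ by (5.2). In the second case, let $\bar U_j$ be the mean error in group 5. Then $R_j(u)$ is the average over group 4 of

$$e^{iuX_j}\int_u^{u+b_j}\eta(t)e^{itU_{jk}}\,dt,\qquad\eta(t)=\frac{e^{i(u-t)\bar U_j}}{b_j\,\hat\phi(t)\,\hat\chi_j(u-t)}.$$

Given also $X_j$ and $\bar U_j$, these terms are independent, and their mean is bounded in modulus by $\int|\eta\phi|\le C$. Condition (2.3) implies $\sup g\le C$. By Plancherel's identity, their second moment is therefore at most $C\int|\eta|^2\le CT_*^{2\alpha}/b_j$.

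So the conditional second moment of $R_j(u)$ is at most $C(1+T_*^{2\alpha}m_j^{-3/2})$, which is at most $C/w_j$ by (5.1). The conditional variance of $\hat\psi(u)$ is thus at most $C/S$.

*Bias.* The conditional mean of $R_j(u)$ is $\psi(u)r_j(u)$. In the first case of (2.7), $r_j(u)=\chi_j(u)/\hat\chi_j(u)$. In the second, $r_j(u)$ is the average of

$$\phi(t)\chi_j(u-t)\big/\{\hat\phi(t)\hat\chi_j(u-t)\}$$

over $t\in[u,u+b_j]\subset[u,2u]$, and necessarily $u>t_0$. By (5.3), (5.4) and the inequalities of Jensen and Minkowski,

$$E\Big|S^{-1}\sum_jw_j\{r_j(u)-1\}\Big|^2\le\frac CS+C\,1(u>t_0)\,\frac{S_J^2}{S^2}\Big\{V(2u)+\frac{u^2}M\Big\}. \tag{5.5}$$

For $t_0\le u\le T$ we have $u^{2-2s}\le CT_*$. For $j\in J$, (5.1) and (3.1) give

$$w_j\,m_j^{-2}\,u^{4\alpha+1-2s}\le C\,T_*^{1+2(\alpha-s)_+}N_j^{-1/2}\le CT_*.$$

Multiply (5.5) by $|\psi(u)|^2$ and integrate over $[0,T]$. Using (2.2) and $S\le2M$, the result is at most $CT_*/S$. Adding the variance and the truncation error,

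$$E\|\hat f-f\|^2\le C\,(T_*/S+T^{-2s})\le CT_*^{-2s}.$$

If $g$ is known, use the true $\phi$ and $\chi_j$ in (2.7). For $N_j\le4$ use $R_j(u)=e^{iuW_{j1}}/\phi(u)$, without pairing. Then every $R_j$ is unbiased, with second moment at most $C/w_j$, and the same bound follows. ∎

### 5.2. Proof of Theorem 3.2

We use Assouad's lemma in the following form, which follows from the usual argument (Tsybakov, 2009, Section 2.7) with Pinsker's and Jensen's inequalities. Let $P_\theta$ be indexed by $\theta\in\{-1,1\}^d$, and let $\theta^k$ be $\theta$ with its $k$th sign reversed. Suppose the average over $\theta$ and $k$ of the Kullback–Leibler divergence $\mathrm{KL}(P_\theta,P_{\theta^k})$ is at most $1/2$. Then any real-valued estimators $\hat\theta_k$ satisfy

$$\max_\theta E_\theta\sum_k(\hat\theta_k-\theta_k)^2\ge d/2. \tag{5.6}$$

Put $\sigma(u)=1/\cosh u$ and $f_0=\sigma/\pi$. For $w\in\mathbb R^N$ let $L_w(x)=\prod_{i\le N}g(w_i-x)$ and $P(w)=\int f_0L_w$. Define

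$$\mathcal I_k(N)=\int_{\mathbb R^N}\Big|\int e^{ikx}f_0(x)L_w(x)\,dx\Big|^2\frac{dw}{P(w)}\ \le1.$$

**Lemma 5.1.** *There is a constant $C_0$ such that, for all large integers $T$ and all $N\le T^2$,*

$$\frac1T\sum_{T<k\le2T}\mathcal I_k(N)\le C_0\big\{e^{-T^2/(C_0N)}+N^{3/2}T^{-2\alpha}\big\}.$$

*Proof.* The argument parallels the truncation proof of the inequality of Fuk and Nagaev (1971). We truncate in frequency, and a shift of contour takes the place of exponential tilting.

*An analytic approximation to $g$.* For $\tau\ge1$, let $v_\tau$ have Fourier transform $v^{\rm Ft}1_{[-\tau,\tau]}$. For $|y|\le1$, Plancherel's identity gives

$$\|v_\tau(\cdot+iy)-v\|^2\le C\tau^{1-2\alpha}+C\int_0^\tau\frac{(e^{t|y|}-1)^2}{(1+t)^{2\alpha}}\,dt\le C\big(y^2+\tau^{1-2\alpha}e^{3\tau|y|}\big).$$

For the last step, split the integral at $t=1/|y|$. The first part is at most $Cy^2$, since $\alpha>3/2$. The second, if present, is at most $\tau|y|^{2\alpha}e^{2\tau|y|}$.

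Let $g_\tau=\sigma\,(a_\tau+v_\tau)$, with the constant $a_\tau$ chosen so that $\int g_\tau=1$. Then $|a_\tau-a_0|\le C\|v_\tau-v\|$. We have $g\asymp\sigma$, and $|\sigma(u+z)-\sigma(u)|\le C|z|\sigma(u)$ for complex $|z|\le1$. Hence

$$D(y)\equiv\int\frac{|g_\tau(u+iy)-g(u)|^2}{g(u)}\,du\le C_1\big(y^2+\tau^{1-2\alpha}e^{3\tau|y|}\big),\qquad|y|\le1, \tag{5.7}$$

where $C_1$ does not depend on $\tau$. Since $v'\in L_2$, we obtain in the same way, for real $|z|\le1$,

$$\int\frac{\{g(u-z)-g(u)\}^2}{g(u)}\,du\le Cz^2,\qquad g(u-z)\asymp g(u). \tag{5.8}$$

Take $\tau=T(2\alpha-3)/(6\alpha)$ and $L_w^\tau(x)=\prod_ig_\tau(w_i-x)$. We bound separately the contributions to $\mathcal I_k$ from $L_w^\tau$ and from $L_w-L_w^\tau$.

*The analytic part.* Shift the contour by $iy$, where $0<y\le1$, and apply the Cauchy–Schwarz inequality. For $k>T$ this gives

$$\Big|\int e^{ikx}f_0L_w^\tau\,dx\Big|^2\le Ce^{-2Ty}P(w)\int f_0(x)\frac{|L_w^\tau(x+iy)|^2}{L_w(x)}\,dx.$$

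By Cauchy's theorem $\int g_\tau(u-iy)\,du=1$, so $\int|g_\tau(u-iy)|^2/g(u)\,du=1+D(-y)$. The contribution to $\mathcal I_k$ is therefore at most $C\exp\{-2Ty+ND(-y)\}$.

Choose $y=\min\{T/(C_1N),\,2\alpha T^{-1}\log T\}$. Then $C_1Ny^2\le Ty$ and $e^{3\tau y}\le T^{2\alpha-3}$. Since $N\le T^2$, it follows that $N\tau^{1-2\alpha}e^{3\tau y}\le C$. By (5.7), the contribution is at most

$$Ce^{-Ty}\le C\big\{e^{-T^2/(C_1N)}+T^{-2\alpha}\big\}.$$

*The remainder.* Periodization and Parseval's identity give, for any $F$,

$$\sum_{k\in\mathbb Z}\Big|\int e^{ikx}F(x)\,dx\Big|^2\le C\int(1+x^2)|F(x)|^2\,dx.$$

We apply this with $F=f_0(L_w-L_w^\tau)$. For each $x$, restrict the integral defining $P(w)$ to points within $N^{-1/2}$ of $x$. By Jensen's inequality,

$$\frac1{P(w)}\le\frac{CN^{1/2}}{f_0(x)}\ \operatorname*{ave}_{|z|\le N^{-1/2}}\frac1{L_w(x+z)}.$$

Substitute $u_i=w_i-x$, and note that $\int(1+x^2)f_0(x)\,dx<\infty$. The contribution of the remainder to $\sum_k\mathcal I_k$ is then at most

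$$CN^{1/2}\sup_{|z|\le N^{-1/2}}\int\frac{\{\prod_ig(u_i)-\prod_ig_\tau(u_i)\}^2}{\prod_ig(u_i-z)}\,du. \tag{5.9}$$

Fix $z$, and work in $L_2(\nu)$, where $\nu$ has density $g(\cdot-z)$. For $0\le\lambda\le1$ put

$$h_\lambda=\{g+\lambda(g_\tau-g)\}/g(\cdot-z),\qquad\Delta=h_1-h_0.$$

The integral in (5.9) equals $\|h_1^{\otimes N}-h_0^{\otimes N}\|_\nu^2$. Under $\nu$, the function $h_\lambda$ has mean one and $\Delta$ has mean zero. By (5.7) and (5.8),

$$\|\Delta\|_\nu^2\le C\tau^{1-2\alpha}\le C/N,\qquad\|h_\lambda-1\|_\nu^2\le C/N.$$

Hence $\|h_\lambda\|_\nu^2\le1+C/N$, and $\langle h_\lambda,\Delta\rangle_\nu^2=\langle h_\lambda-1,\Delta\rangle_\nu^2\le C\|\Delta\|_\nu^2/N$. Therefore

$$\Big\|\frac d{d\lambda}h_\lambda^{\otimes N}\Big\|_\nu^2=N\|\Delta\|_\nu^2\|h_\lambda\|_\nu^{2N-2}+N(N-1)\langle h_\lambda,\Delta\rangle_\nu^2\|h_\lambda\|_\nu^{2N-4}\le CN\tau^{1-2\alpha}.$$

Integrating over $\lambda$ shows that (5.9) is at most $CN^{3/2}T^{1-2\alpha}$. ∎

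To prove the theorem, take $T=\lceil(1+C_0)^{1/2}T_*\rceil$ and $\epsilon=c_1T^{-s-1/2}$, with $c_1$ small. Put

$$f_\theta(x)=f_0(x)\Big(1+\epsilon\sum_{T<k\le2T}\theta_k\sin kx\Big).$$

Since $f_0$ is even and $s>1/2$, this is a density, and $f_\theta\ge f_0/2$. The Fourier transform of $f_\theta-f_0$ is bounded in modulus by $\epsilon\sum_{T<|k|\le2T}\operatorname{sech}\{\pi(t-k)/2\}$. Thus $f_\theta\in\mathcal F$ for large $B$.

Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence for each subject gives

$$\mathrm{KL}(P_\theta,P_{\theta^k})\le8\epsilon^2\sum_j\mathcal I_k(N_j).$$

The average of $\mathcal I_k(N)$ over $k$ is at most $CI(N,T_*)$ for every $N$. For $N\le T^2$ this follows from Lemma 5.1 and $\mathcal I_k\le1$. For $N>T^2$ it follows from $I(N,T_*)\ge e^{-1}$. By (2.4), the average divergence is at most $Cc_1^2\le1/2$.

Given $\tilde f$, let $\epsilon\hat\theta_k$ be the $k$th sine coefficient of $\tilde f/f_0$ on $[-\pi,\pi]$. Bessel's inequality gives $\|\tilde f-f_\theta\|^2\ge c\epsilon^2\sum_k(\hat\theta_k-\theta_k)^2$. By (5.6), the maximal risk is at least $c\epsilon^2T\ge cT_*^{-2s}$. ∎

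### 5.3. Proof of Theorem 3.4

Put $h=1/T$, $d=\lfloor T/2\rfloor$ and $\epsilon=c_1h^s$, with $c_1$ small. Let $f_0$ now be a smooth, compactly supported density that is a positive constant on $[-\pi,\pi]$. Let $\varphi$ be smooth, nonzero and supported in $(0,1)$, with $0\le\varphi\le1$.

For $0\le k<d$ put $E_k=[2kh,(2k+1)h)$ and $\varphi_k(x)=\varphi(x/h-2k)$. Define

$$f_\theta(x)=f_0(x)\Big[1+\epsilon\sum_k\theta_k\{\varphi_k(x-h)-\varphi_k(x)\}\Big].$$

For each integer $r\ge0$, the $r$th derivative of the sum has norm $O(h^{-r})$. By interpolation, $f_\theta\in\mathcal F$ for large $B$.

Write $X_j=V_j+hZ_j$, where $Z_j=1$ if $X_j\in\bigcup_k(E_k+h)$ and $Z_j=0$ otherwise. The law of $V_j$ does not depend on $\theta$. Given $V_j\in E_k$, the bit $Z_j$ equals 1 with probability $\{1+\epsilon\theta_k\varphi_k(V_j)\}/2$. Reveal $V_1,\dots,V_M$ to the experimenter at the outset. This can only reduce the minimax risk.

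Given the $V_j$ and the measurements so far, the bits are independent. The posterior odds for each bit equal its prior odds times a likelihood ratio that does not involve $\theta$. So the conditional laws of the next measurement under $\theta$ and $\theta^k$ agree, unless the selected subject has $V_j\in E_k$.

In that case the two conditional densities are $\omega g_1+(1-\omega)g_0$ and $\omega'g_1+(1-\omega')g_0$, where $g_z=g(\cdot-V_j-hz)$. The odds of $\omega$ and $\omega'$ differ by a factor $1+O(\epsilon)$, so $|\omega-\omega'|\le C\epsilon\,\omega'(1-\omega')$. Also

$$\omega'g_1+(1-\omega')g_0\ge\omega'(1-\omega')(g_0+g_1).$$

The $\chi^2$ divergence at this step is therefore at most

$$C\epsilon^2\int\frac{(g_1-g_0)^2}{g_0+g_1}\le C\epsilon^2H(h).$$

Let $M_k$ be the number of measurements made on subjects with $V_j\in E_k$. The chain rule gives

$$\mathrm{KL}(P_\theta,P_{\theta^k})\le C\epsilon^2H(h)\,E_\theta M_k. \tag{5.10}$$

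Since $\sum_kM_k\le M$, the average of (5.10) over $k$ is at most $C\epsilon^2MH(h)/d\le Cc_1^2\le1/2$. The $d$ perturbations are orthogonal, and each has squared norm of order $\epsilon^2h$. By Bessel's inequality and (5.6), the maximal risk is at least $c\epsilon^2hd\ge cT^{-2s}$. ∎

### 5.4. Proof of Theorem 3.5

The function $H$ is even and continuous. The triangle inequality gives $H(kx)\le k^2H(x)$ for integers $k$. Moreover,

$$H(x)\ge\frac{x^2}{8B+2x^2},\qquad\rho(x)\le\frac{4B^{1/2}}{|x|}. \tag{5.11}$$

For the first bound, apply the Cauchy–Schwarz inequality to $x=\int(u-x/2)\{g(u-x)-g(u)\}\,du$. For the second, split the integral defining $\rho$ at $x/2$, and use the inequalities of Cauchy–Schwarz and Chebyshev. Hence $T_M$ exists, and $cM^{1/(2s+3)}\le T_M\le M^{1/(2s+1)}$.

**Lemma 5.2.** *Let the rules $\Theta[g]$ and $\Theta[\tilde g]$ be applied to $p$ independent variables with density $g$. For $0<\delta<r$,*

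$$P(|\Theta[g]|>r)\le16p\sup_{|y|\le\delta}H(y)+\frac2\delta\int_{|y|>r-\delta}\rho(y)^p\,dy, \tag{5.12}$$

$$P(|\Theta[\tilde g]|>r)\le P(|\Theta[g]|>r)+2p^{1/2}\,\|\tilde g^{1/2}-g^{1/2}\|. \tag{5.13}$$

*Proof.* Let $\omega^2$, with $\omega\ge0$, be the conditional density of $U_1$ given the differences $U_k-U_1$. Given those differences, $\Theta[g]$ is the difference of two independent draws from $\omega^2$. Integrating out the differences gives

$$E\int\omega(x)\,\omega(x+y)\,dx=\rho(y)^p. \tag{5.14}$$

Let $\bar\omega$ be the centered moving average of $\omega$ over windows of length $\delta$. Then $\|\bar\omega\|\le1$ and $\bar\omega\le\delta^{-1/2}$. By (5.14), $E\|\omega-\bar\omega\|^2\le2p\sup_{|y|\le\delta}H(y)$. Since $\|\omega\otimes\omega-\bar\omega\otimes\bar\omega\|\le2\|\omega-\bar\omega\|$, we have

$$\iint_{|x-x'|>r}\omega(x)^2\omega(x')^2\le8\|\omega-\bar\omega\|^2+\frac2\delta\iint_{|x-x'|>r}\bar\omega(x)\bar\omega(x').$$

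The last integral is at most that of $\omega(x)\omega(x')$ over $|x-x'|>r-\delta$. Taking expectations and using (5.14) proves (5.12).

The expected total variation distance between the conditional laws used by the two rules is at most $\int|g^{\otimes p}-\tilde g^{\otimes p}|$. This is at most $2p^{1/2}\|\tilde g^{1/2}-g^{1/2}\|$, which proves (5.13). ∎

A shift of $X_0$ does not change the law of $\check f$, so we take $X_0=0$. Define the *failure rate* of a candidate at level $T$ to be the probability, given sample 1, that $|\Theta|>1/T$ on a fresh block of errors.

*A good candidate exists.* Let $K$ be a large integer, and let $T$ be a power of two with $T_M/(2K)<T\le T_M/K$. This is an admissible level. Put $r=1/T$, $p=p_T$ and $A=pH(r)$. By (3.4) and the bound $H(kx)\le k^2H(x)$,

$$B^{-1}H(1/T_M)\le H(r)\le4K^2B\,H(1/T_M).$$

Hence $cK^{2s+1}\le A\le C_K$, where $c$ does not depend on $K$. Also $AT^\kappa/B\le p\le CAT^2$, by (3.4) and (5.11).

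Apply (5.12) with $\delta=r(640BA)^{-1/\kappa}$, which is at most $r/2$ for large $K$. By (3.4), the first term is at most $1/40$.

For $r/2\le y\le1$ we have $pH(y)\ge A(2y/r)^\kappa/(4B)$. So the range $|y|\le1$ contributes at most

$$2(640BA)^{1/\kappa}\int_1^\infty\exp\{-Ax^\kappa/(4B)\}\,dx$$

to the second term. Fix $K$ so large that this is below $1/80$. By (5.11), the range $|y|>1$ contributes at most $CTe^{-cp}$, which tends to zero. Thus $P(|\Theta[g]|>r)\le1/20$.

Now let $\tilde g$ be one of the kernel estimators at level $T$, and put $\bar g=E\tilde g$. Convexity of the squared Hellinger distance and (3.4) give

$$p\,\|\bar g^{1/2}-g^{1/2}\|^2\le2BA\,\ell^{-\kappa}\to0.$$

Let $\eta=\ell T/\lfloor Q/\ell^2\rfloor$, so that $\operatorname{var}\tilde g(u)\le\eta\,\bar g(u)$. Then

$$E\|\tilde g^{1/2}-\bar g^{1/2}\|^2\le\int\min(\eta,2\bar g)\le C\eta^{2/3},$$

where the last step splits the integral at $|u|=\eta^{-1/3}$ and uses Chebyshev's inequality. Since $Q\ge pT^{2s+1}$, $p\le CT^2$ and $s>1/2$,

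$$p\,\eta^{2/3}\le C\ell^2p^{1/3}T^{-4s/3}\le C\ell^2T^{(2-4s)/3}\to0.$$

By (5.13) and Markov's inequality, each candidate at level $T$ has failure rate at most $1/10$ with probability at least $1/2$. These $\ell^2$ candidates are independent. So, except with probability $2^{-\ell^2}$, at least one of them has failure rate at most $1/10$.

*Selection.* There are at most $C\ell^3$ candidates, and each is tested on at least $\ell^2$ blocks. By Hoeffding's inequality, all observed proportions lie within $1/20$ of the failure rates, except with probability $C\ell^3e^{-\ell^2/200}$.

Outside these two exceptional events, $\hat T\ge T$ and the selected rule has failure rate at most $1/5$. The exceptional events contribute $O(M^{-1})$ to the risk, because the loss never exceeds $CM$.

*Risk.* Condition on a nonexceptional outcome of steps 1 and 2. Then

$$\Theta_j+\bar W_0=X_j+\varepsilon_j+\bar U_0,$$

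where all the variables on the right are independent and $E\bar U_0^2\le B/Q$. The $\varepsilon_j$ have the same law as the values used in step 3. For $|u|\le\hat T$, their characteristic function has real part at least $\frac45\cos1-\frac15>\frac15$. Therefore

$$E|\check\psi(u)-\psi(u)|^2\le C\big\{n_{\hat T}^{-1}+u^2|\psi(u)|^2/Q\big\},\qquad|u|\le\hat T.$$

Integrate, add the truncation error, and use (2.2) with $Q\ge\hat T^{2s+1}$. The conditional risk is at most $C(\hat T^{-2s}+\hat T/Q)\le C\hat T^{-2s}\le CT_M^{-2s}$. ∎

### 5.5. Proof of Theorem 3.6

In both upper bounds, the factor $Y_j$ replaces $\psi$ by the Fourier transform of $a$ in the conditional means. Our bounds on second moments hold conditionally on $X_j$, so they are multiplied by at most $EY^2\le B$. Hence $E\|\hat a-a\|^2$ obeys the same bound as the density estimator. On $[-\pi,\pi]$ we have

$$|\hat\mu-\mu|\le B\,(|\hat a-a|+|\hat f-f|),$$

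and likewise with $\check f$. This proves the upper bounds.

For the lower bounds, take $f_0$ and $f_\theta$ from Section 5.2 or 5.3. Let $X$ have density $f_0$, and let $Y\in\{-1,1\}$ have regression function $\mu_\theta=f_\theta/f_0-1$. These laws belong to $\mathcal M$ for large $B$.

The response $Y$ is uniform on $\{-1,1\}$ for every $\theta$, and given $Y$ the density of $X$ is $f_{Y\theta}$. Conditionally on the responses, the divergence bounds in Sections 5.2 and 5.3 therefore hold unchanged. Both applications of Bessel's inequality involved only $[-\pi,\pi]$, where $f_0$ is bounded above and below. The lower bounds follow. ∎

## References

Capitao-Miniconi, J., Gassiat, É. and Lehéricy, L. (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

Chen, L. and Zhang, M. (2025). Faster uniform convergence rates for deconvolution estimators from repeated measurements. *Econometric Theory* **41** 1196–1228.

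Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.

Comte, F. and Kappus, J. (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. *J. Multivariate Anal.* **140** 31–46.

Delaigle, A., Hall, P. and Meister, A. (2008). On deconvolution with repeated measurements. *Ann. Statist.* **36** 665–685.

Delaigle, A. and Meister, A. (2008). Density estimation with heteroscedastic error. *Bernoulli* **14** 562–579.

Evdokimov, K. and White, H. (2012). Some extensions of a lemma of Kotlarski. *Econometric Theory* **28** 925–932.

Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19** 1257–1272.

Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

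Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer, New York.

Jochmans, K. and Weidner, M. (2018). Inference on a distribution from noisy draws. arXiv:1803.04991.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific J. Math.* **20** 69–76.

Kurisu, D. and Otsu, T. (2022). On the uniform convergence of deconvolution estimators from repeated measurements. *Econometric Theory* **38** 172–193.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

Lee, J. and Kennedy, E. H. (2026). Minimax rates for learning smooth populations of parameters. arXiv:2610.04135.

Lee, J. C. H. and Valiant, P. (2019). Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins. arXiv:1904.09228.

Li, T. and Vuong, Q. (1998). Nonparametric estimation of the measurement error model using multiple indicators. *J. Multivariate Anal.* **65** 139–165.

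Lii, K. S. and Rosenblatt, M. (1982). Deconvolution and estimation of transfer function phase and coefficients for non-Gaussian linear processes. *Ann. Statist.* **10** 1195–1208.

Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. *Biometrika* **30** 391–421.

Steckley, S. G., Henderson, S. G., Ruppert, D., Yang, R., Apley, D. W. and Staum, J. (2016). Estimating the density of a conditional expectation. *Electron. J. Stat.* **10** 736–760.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.

Wang, Q. and Gao, C. (2026). Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.

Wang, Y., Baharav, T. Z., Han, Y., Jiao, J. and Tse, D. (2022). Beyond the best: estimating distribution functionals in infinite-armed bandits. arXiv:2211.01743.
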